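# INITIAL ENLARGEMENT OF FILTRATION UP TO THE REVELATION TIME ON A RIEMANNIAN MANIFOLD

Claude

*Autonomous unpublished manuscript*

We give two sharp pathwise conditions under which a Riemannian Brownian motion remains a semimartingale, revelation time included, in its filtration enlarged by a functional. We also show that a diffusion bridge on any manifold is a semimartingale up to its terminal time as soon as Hörmander's condition holds at the terminal point.

**1. Introduction.** Let $X$ be a Riemannian Brownian motion with drift and let $Y$ be a functional of its path on $[0,T]$. Assuming that the conditional laws of $Y$ have densities $\eta_t^y$ for $t<T$, Baudoin ([2], Proposition 10) extended Jacod's theorem [12]: in the filtration enlarged by $Y$, the process $X$ is a semimartingale on $[0,T)$. In Remark 11 of [2] he asks for conditions on $Y$ under which $T$ can be included. We show that it suffices to have, almost surely,

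$$\int_0^T\Big(\frac{\ln^+\eta_t^Y}{T-t}\Big)^{1/2}dt<\infty. \tag{1.1}$$

Here $T$ may be a stopping time of the enlarged filtration, and Jacod's hypothesis is not needed. If $Y$ is finite-dimensional and locally twice Malliavin differentiable, it also suffices to have, almost surely,

$$\int_0^T\Big(\frac{\ln^+(1/\det\gamma_t)}{T-t}\Big)^{1/2}dt<\infty, \tag{1.2}$$

where $\gamma_t$ is the Malliavin matrix of $Y$ relative to the noise after time $t$. No moment of $\gamma_t^{-1}$ is required, and $\det\gamma_t$ may vanish like $\exp(-(T-t)^{-\beta})$ for any $\beta<1$. Both conditions are optimal as growth conditions, and one Malliavin derivative is not enough.

The use of Malliavin calculus in this problem goes back to Imkeller [10], who obtained the semimartingale property under smoothness and integrability conditions. For Wiener integrals, an exact criterion is due to Chaleyat-Maurel and Jeulin [4]. Most of the other work concerns bridges, that is, $Y=X_T$. Bismut [3] treated compact manifolds, and Güneysu [8] treated complete manifolds without drift. Li [16] treated hypoelliptic bridges under the strong Hörmander condition of step two. The Riemannian proofs rest on bounds for the logarithmic gradient of the heat kernel. Neel and Sacchelli [17] extended these bounds to incomplete manifolds with gradient drift, under a condition on the distance to infinity, and they describe the obstacles for other drifts and in the sub-Riemannian case. Our argument uses no gradient bound. It covers incomplete manifolds, explosion, arbitrary drifts and brackets of any length, including brackets with the drift (Theorem 11).

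Several ideas are borrowed. The identity between entropy and the mean energy of a drift is due to Föllmer [6]; see [1] for enlargements. We use a pathwise inequality of the same nature. The comparison with a product measure comes from [7]. The role of $1/\eta^Y$ as a supermartingale deflator appears in [11], and the passage from a deflator to the semimartingale property appears in [14].

**2. Framework and assumptions.** Let $\mathbb M$ be a connected $d$-dimensional Riemannian manifold, not necessarily complete, and let $V$ be a smooth vector field on it. We work on the Wiener space $(\Omega,\mathbb P)$ of $\mathbb R^d$, with coordinate process $B$ and natural filtration $\mathcal F$. On the orthonormal frame bundle $\pi:\mathcal O(\mathbb M)\to\mathbb M$ we solve

$$dX_t^*=V^*(X_t^*)\,dt+\sum_{i=1}^dH_i(X_t^*)\circ dB_t^i,$$

where the $H_i$ are the fundamental horizontal fields and $V^*$ is the horizontal lift of $V$. The process $X=\pi X^*$ starts from a point $m$ and has generator $\frac12\Delta+V$. Except in Section 5.1, we assume that it does not explode. Our $B$ is the process $\tilde X$ of [2].

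LEMMA 1. *Let $\mathcal G\supset\mathcal F$ satisfy the usual conditions and let $T$ be a $\mathcal G$-stopping time. Then $X_{\cdot\wedge T}$ is a $\mathcal G$-semimartingale if and only if $B_{\cdot\wedge T}$ is one. In that case $X^*_{\cdot\wedge T}$ is one too.*

PROOF. Stochastic integrals of continuous $\mathcal F$-adapted processes are limits of Riemann sums, so they do not depend on the filtration. For smooth $f$, the process $f(X^*)$ is such an integral against $B$, plus a process of finite variation. Conversely, if $\iota$ embeds $\mathbb M$ in a Euclidean space, then $d\iota(X)=\sigma\,dB+b\,dt$ with $\sigma,b$ continuous and adapted and $\sigma$ injective. Hence $dB=(\sigma^*\sigma)^{-1}\sigma^*(d\iota(X)-b\,dt)$. $\square$

Let $Y$ be any random variable with values in a Polish space $\mathcal P$, and let $\mathcal F^Y$ be the usual augmentation of $(\mathcal F_t\vee\sigma(Y))_{t\ge0}$. The pinning class $\mathcal R_Y(\mathbb P)$ consists of the probabilities $\xi(Y)\mathbb P$ with $\xi>0$.

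Fix a nonzero $\sigma$-finite measure $\lambda$ on $\mathcal P$, and let $\mu$ be the law of $(\omega,Y(\omega))$ on $\Omega\times\mathcal P$. Take the Lebesgue decomposition of $\mu$ with respect to $\mathbb P\otimes\lambda$ on $\mathcal F_t\otimes\mathcal B(\mathcal P)$. We write $\eta_t^y(\omega)$ for the density of the absolutely continuous part, set equal to $+\infty$ on a $\mathbb P\otimes\lambda$-null set carrying the singular part. Thus $\eta_t^Y\in(0,\infty]$ is defined almost surely, with no assumption on $Y$. Under the hypothesis of [2], and with $\lambda$ the law of $Y$, it is the density used there.

We shall see that $1/\eta^Y$ is a supermartingale up to a positive factor depending only on $Y$. In time integrals we use its right-continuous regularization.

**3. The drift of a singular change of measure.** We begin with an inequality of Hardy type.

LEMMA 2. *Let $a\ge0$ be measurable on a bounded interval $[0,T)$, with $A_t=\int_0^ta_s^2ds<\infty$ for $t<T$. Then*

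$$\int_0^Ta_t\,dt\le\int_0^T\Big(\frac{A_t}{T-t}\Big)^{1/2}dt.$$

PROOF. We have $a=0$ almost everywhere on $\{A=0\}$. Elsewhere,

$$2a_t\le\Big(\frac{A_t}{T-t}\Big)^{1/2}+\frac{a_t^2}{\sqrt{A_t}}\sqrt{T-t}.$$

Write $\sqrt{T-t}=\frac12\int_t^T(T-s)^{-1/2}ds$ and use $\int_0^sa_t^2A_t^{-1/2}dt=2\sqrt{A_s}$. By Tonelli's theorem, the two terms on the right have the same integral. $\square$

The following setting will serve both for enlargements and for bridges. Let $0<T_0\le\infty$, and let $B$ be a continuous $\mathbb R^d$-valued process, null at $0$ and adapted to a filtration $(\mathcal H_t)_{t<T_0}$. Let $\mathbb P_0$ and $\mathbb Q$ be probabilities such that:

- under $\mathbb P_0$, $B$ is an $\mathcal H$-Brownian motion;
- under $\mathbb Q$, the quadratic variation of $B$, as a limit in probability along dyadic subdivisions, is $tI_d$.

Let $\mathcal G$ be the usual $\mathbb Q$-augmentation of $\mathcal H$, constant from $T_0$ on. Let $r_t$ be the density with respect to $\mathbb Q$ of the absolutely continuous part of $\mathbb P_0$ on $\mathcal H_t$.

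If $U$ is a nonnegative $\mathbb P_0$-martingale, then $Ur$ is a $\mathbb Q$-supermartingale. Indeed, let $s<t$, let $\Gamma\in\mathcal H_s$, and let $N\in\mathcal H_s$ be a $\mathbb Q$-null set carrying the singular part at time $s$. Then

$$\mathbb E^{\mathbb Q}(1_\Gamma U_tr_t)\le\mathbb E^{\mathbb P_0}(1_{\Gamma\setminus N}U_t)=\mathbb E^{\mathbb P_0}(1_{\Gamma\setminus N}U_s)=\mathbb E^{\mathbb Q}(1_\Gamma U_sr_s). \tag{3.1}$$

In particular, the right limits $r_{t+}$ along the rationals form a càdlàg $\mathcal G$-supermartingale, and $r_{t+}=r_t$ almost surely for all but countably many $t$. We put $\ell_t=-\ln r_{t+}$.

A *Brownian motion stopped at $T$* means a continuous local martingale, null at $0$, with bracket $(t\wedge T)I_d$.

PROPOSITION 3. *Let $T\le T_0$ be a finite $\mathcal G$-stopping time such that*

$$J:=\int_0^T\Big(\frac{\ell_t^+}{T-t}\Big)^{1/2}dt<\infty\qquad\mathbb Q\text{-a.s.}$$

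*Then there are a predictable process $\alpha$ and a $(\mathcal G,\mathbb Q)$-Brownian motion $W$ stopped at $T$ such that $B_t=W_t+\int_0^t\alpha_sds$ for $t<T$. Moreover, there is a random variable $K\ge0$ with $\mathbb Q(K>x)\le2e^{-x/2}$ such that*

$$\int_0^t|\alpha_s|^2ds\le4(\ell_t+K)\quad(t<T),\qquad\int_0^T|\alpha_s|\,ds\le2J+4\sqrt{TK}. \tag{3.2}$$

PROOF. *Step 1: a maximal inequality.* Let $\theta=\sum_j\theta_j1_{(s_j,s_{j+1}]}$ be a finite sum, with deterministic times and with $\theta_j$ bounded and $\mathcal H_{s_j}$-measurable. Apply (3.1) to the exponential martingale of $\int\theta\cdot dB$. The maximal inequality for nonnegative supermartingales gives, for $x>0$,

$$\mathbb Q\Big(\exists t:\ \int_0^t\theta\cdot dB-\frac12\int_0^t|\theta|^2ds>\ell_t+x\Big)\le e^{-x}. \tag{3.3}$$

Since the inequality defining the event is strict, Fatou's lemma shows that (3.3) survives almost sure convergence of the two integral processes. Shifting the $s_j$ by $\varepsilon\downarrow0$, we obtain it for $\mathcal G_{s_j}$-measurable $\theta_j$.

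*Step 2: local semimartingale property.* Choose $t_n\uparrow T_0$ with $t_n<T_0$, and put $S_n=t_n\wedge\inf\{t:\ell_t>n\}$. If $|\theta|\le1$, then (3.3) for $\pm\theta$ yields

$$\mathbb Q\Big(\Big|\int_0^{S_n}\theta\cdot dB\Big|>n+\frac{t_n}2+x\Big)\le2e^{-x}.$$

The elementary integrals of $B_{\cdot\wedge S_n}$ are thus bounded in probability. By the Bichteler–Dellacherie theorem ([5], Chapter VIII), this process is a $\mathcal G$-semimartingale. The canonical decompositions are consistent in $n$. We write them as $B=W+C$ on $[0,S_n]$, where $W$ has bracket $tI_d$ and $C$ is continuous with finite variation.

*Step 3: the drift.* By approximation with elementary processes, (3.3) restricted to $t<S_n$ now holds for every bounded predictable $\theta$. Also, the probability that $-\int_0^t\theta\cdot dW-\frac12\int_0^t|\theta|^2ds$ exceeds $x$ for some $t<S_n$ is at most $e^{-x}$. Adding the two bounds gives

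$$\mathbb Q\Big(\exists t<S_n:\ \int_0^t\theta\cdot dC-\int_0^t|\theta|^2ds>\ell_t+2x\Big)\le2e^{-x}. \tag{3.4}$$

Write $dC=\alpha\,dt+dC'$, where $\alpha$ is predictable and $dC'$ is carried by a predictable set $\Gamma$ with Lebesgue-null sections. Take $\theta=j1_\Gamma\,dC'/|dC'|$ in (3.4), and let $j\to\infty$ and then $x\to\infty$. This gives $C'=0$.

Next take $\theta=\frac12\alpha1_{\{|\alpha|\le j\}}$, and let $j\to\infty$ and then $n\to\infty$. With $S=\sup_nS_n$, we find that

$$K=\sup_{t<S}\Big(\frac14\int_0^t|\alpha_s|^2ds-\ell_t\Big)^+$$

satisfies $\mathbb Q(K>2x)\le2e^{-x}$.

*Step 4: passage to $T$.* Since $J<\infty$, we have $r_{t+}>0$ for almost every $t<T$. A nonnegative càdlàg supermartingale stays at $0$ once it or its left limit has reached $0$. Hence $\ell$ is bounded above on compact subsets of $[0,T)$, and $T\le S$. This gives the first inequality in (3.2), and the second follows from Lemma 2.

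Finally, the martingales $W_{\cdot\wedge S_n\wedge T}$ converge in $L^2$, uniformly on bounded intervals, to a Brownian motion stopped at $T$. $\square$

**4. Initial enlargement up to the revelation time.** We return to the framework of Section 2.

THEOREM 4. *Let $Y$ be any random variable, and let $T$ be a finite $\mathcal F^Y$-stopping time such that (1.1) holds almost surely. Then $X_{\cdot\wedge T}$ and $X^*_{\cdot\wedge T}$ are $\mathcal F^Y$-semimartingales. There is an $\mathcal F^Y$-predictable process $\alpha$, with $\int_0^T|\alpha_s|ds<\infty$ almost surely, such that*

$$B_{t\wedge T}-\int_0^{t\wedge T}\alpha_s\,ds$$

*is an $\mathcal F^Y$-Brownian motion stopped at $T$ under every probability in $\mathcal R_Y(\mathbb P)$.*

PROOF. Choose $w>0$ with $\int w\,d\lambda=1$. On $\Omega\times\mathcal P$ take

$$\mathcal H_t=\mathcal F_t\otimes\mathcal B(\mathcal P),\qquad\mathbb P_0=\mathbb P\otimes(w\lambda),\qquad\mathbb Q=\mu,\qquad T_0=\infty.$$

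The assumptions of Section 3 hold, and $r_t=w(y)/\eta_t^y$. The map $\omega\mapsto(\omega,Y(\omega))$ identifies $(\mathcal G,\mu)$ with $(\mathcal F^Y,\mathbb P)$, and $\ell_t$ with $\ln\eta_t^Y-\ln w(Y)$. So (1.1) gives $J<\infty$, and Proposition 3 and Lemma 1 prove the result under $\mathbb P$. A change of measure with an $\mathcal F_0^Y$-measurable density preserves local martingales. $\square$

REMARK 5. In the setting of [2], uniqueness of the canonical decomposition gives $\alpha_t=(X_t^*)^{-1}\alpha_t^Y$, where $\alpha^Y$ is the drift of Proposition 10 there. Thus (1.1) implies $\int_0^T\|\alpha_s^Y\|ds<\infty$, which is the estimate asked for in Remark 11 of [2].

The density $\eta$ is rarely explicit, so we now bound it in terms of $Y$ itself. Let $D$ be the Malliavin derivative with respect to $B$, with values in $\mathfrak h=L^2(\mathbb R_+;\mathbb R^d)$, and let $\delta$ be its adjoint. We use the standard bound $\|\delta(v)\|_2\le\|v\|_{1,2}$ (see [18], Section 1.3).

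As usual, $Y\in\mathbb D^{2,2}_{\rm loc}(\mathbb R^k)$ means that $Y=Y_n$ on $\Omega_n$ for some $Y_n\in\mathbb D^{2,2}(\mathbb R^k)$ and some events $\Omega_n$ whose union has probability one. Then $DY=DY_n$ on $\Omega_n$. We set

$$\gamma_t=\Big(\int_t^\infty D_sY^i\cdot D_sY^j\,ds\Big)_{1\le i,j\le k},\qquad L_t=1+\operatorname{tr}\gamma_t^{-1},$$

with $L_t=\infty$ if $\gamma_t$ is singular.

LEMMA 6. *Let $Y\in\mathbb D^{2,2}(\mathbb R^k)$, $t\ge0$ and $R\ge1$. Let $\Gamma\in\mathcal F_t\otimes\mathcal B(\mathbb R^k)$, and suppose that almost every section $\Gamma_\omega$ has Lebesgue measure at most $\varepsilon$. Then*

$$\mathbb P\big(Y(\omega)\in\Gamma_\omega,\ L_t\le R\big)\le CR\,\varepsilon^{1/k},$$

*where $C$ depends only on $k$ and $\|Y\|_{2,2}$.*

PROOF. View $u\in\mathfrak h^k$ as a linear map $\mathfrak h\to\mathbb R^k$ and put $G=uu^*$. Fix a smooth $\psi:\mathbb R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define

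$$\chi(u)=\psi(R^{-1}\operatorname{tr}G^{-1}),\qquad\Phi(u)=\chi(u)G^{-1}u,$$

both being $0$ when $G$ is singular. On the support of $\chi$ we have $\|G^{-1}\|\le|G^{-1}u|^2=\operatorname{tr}G^{-1}\le2R$. The derivatives of $G^{-1}u$ and of $\operatorname{tr}G^{-1}$ in a direction $h$ are

$$G^{-1}h(I-u^*G^{-1}u)-(G^{-1}u)h^*(G^{-1}u)\qquad\text{and}\qquad-2\operatorname{tr}\big(G^{-1}(G^{-1}u)h^*\big),$$

and $u^*G^{-1}u$ is an orthogonal projection. Hence $\Phi$ is of class $C^1$, with $|\Phi|\le\sqrt{2R}$ and $\|d\Phi\|\le CR$.

Take $u=1_{[t,\infty)}DY$ and $v=\Phi(u)$. By the chain rule, $\|v\|_{1,2}\le CR$, so $\mathbb E|\delta(v^i)|\le CR$. Moreover, $v^i$ vanishes on $[0,t)$ and $\langle DY^j,v^i\rangle=\chi(u)1_{\{i=j\}}$. For $\varphi\in C_c^1(\mathbb R^k)$ and a bounded smooth cylindrical $\mathcal F_t$-measurable $F$, it follows that

$$\mathbb E\big(F\chi(u)\partial_i\varphi(Y)\big)=\mathbb E\langle D(F\varphi(Y)),v^i\rangle=\mathbb E\big(F\varphi(Y)\delta(v^i)\big).$$

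Let $\nu_\omega(dy)=\mathbb E(\chi(u)1_{\{Y\in dy\}}\mid\mathcal F_t)$ and $c_i=\mathbb E(|\delta(v^i)|\mid\mathcal F_t)$. Using a countable dense family of test functions, we get almost surely $|\int\partial_i\varphi\,d\nu_\omega|\le c_i\|\varphi\|_\infty$ for all $\varphi$.

Apply the Gagliardo–Nirenberg inequality $\|f\|_{k/(k-1)}\le\sum_i\|\partial_if\|_1$ to mollifications of $\nu_\omega$. It shows that $\nu_\omega$ has a density whose $L^{k/(k-1)}$ norm is at most $\sum_ic_i$. By Hölder's inequality, $\nu_\omega(\Gamma_\omega)\le\varepsilon^{1/k}\sum_ic_i$. We conclude by taking expectations, since $\chi(u)=1$ on $\{L_t\le R\}$. $\square$

THEOREM 7. *Let $Y\in\mathbb D^{2,2}_{\rm loc}(\mathbb R^k)$, and let $T$ be a finite $\mathcal F^Y$-stopping time such that (1.2) holds almost surely. Then all the conclusions of Theorem 4 hold.*

PROOF. Let $\lambda$ be Lebesgue measure. Since $\int\eta_t^y\,dy\le1$ almost surely, the sections of $\{\eta_t>a\}$ have measure at most $1/a$. Apply Lemma 6 to $Y_n$ on each event $\{2^j\le L_t<2^{j+1}\}$. For $x\ge0$ this gives

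$$\mathbb P\big(\Omega_n,\ L_t<\infty,\ \eta_t^Y>L_t^{2k}e^x\big)\le\sum_{j\ge0}C_n2^{j+1}4^{-j}e^{-x/k}=4C_ne^{-x/k},$$

with $C_n$ independent of $t$.

Let $\Xi_t=(\ln\eta_t^Y-2k\ln L_t)^+$ on $\{L_t<\infty\}$, and $\Xi_t=0$ elsewhere. Then $\mathbb E(1_{\Omega_n}\Xi_t^2)$ is essentially bounded in $t$, so $\Xi\in L^2_{\rm loc}(\mathbb R_+)$ almost surely. Hölder's inequality with exponents $4$ and $4/3$ gives

$$\int_0^T\Big(\frac{\Xi_t}{T-t}\Big)^{1/2}dt<\infty.$$

By (1.2), $L_t<\infty$ for almost every $t<T$. For such $t$ we have

$$\ln^+\eta_t^Y\le\Xi_t+2k\ln L_t,\qquad L_t\le1+\frac{k\|\gamma_0\|^{k-1}}{\det\gamma_t},$$

the latter because $\gamma_t\le\gamma_0$. Hence (1.2) implies (1.1). $\square$

REMARK 8. By Stricker's theorem, a semimartingale remains one in any smaller filtration to which it is adapted. For deterministic $T$, the semimartingale property in Theorems 4 and 7 therefore passes from $Y$ to every measurable function of $Y$.

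The next result shows that the growth allowed in (1.1) and (1.2) cannot be increased, and that the second derivative cannot be dropped.

PROPOSITION 9. *Let $T>0$ be deterministic and let $\lambda$ be Lebesgue measure. In each case below there is a real $\mathcal F_T$-measurable $Y$, with absolutely continuous conditional laws for $t<T$, such that $X$ is not an $\mathcal F^Y$-semimartingale on $[0,T]$.*

1. *Given any nondecreasing $g:[0,T)\to\mathbb R_+$ with $\int_0^T(g(t)/(T-t))^{1/2}dt=\infty$, one can take for $Y$ a Wiener integral with $\ln(1/\gamma_t)\le g(t)$ and $\ln\eta_t^Y\le g(t)$.*
2. *One can take $Y$ bounded and in $\mathbb D^{1,2}$, with $|D_tY|=1$ almost everywhere on $[0,T]$, so that $\gamma_t=T-t$.*

PROOF. 1. Put $t_n=T(1-2^{-n})$, $h_n=t_{n+1}-t_n$, $g_n=g(t_n)$ and $g_{-1}=0$. Let $a_t=((g_n-g_{n-1})/h_n)^{1/2}$ on $[t_n,t_{n+1})$. Then $\int_0^ta_s^2ds\le g(t)$, and

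$$\int_0^T\Big(\frac{g(t)}{T-t}\Big)^{1/2}dt\le\sum_n\sqrt{h_n}\sum_{j\le n+1}\sqrt{g_j-g_{j-1}}\le C\int_0^Ta_t\,dt.$$

So $\int_0^Ta_t\,dt$ and $\int_0^Ta_t^2\,dt$ are infinite. Let

$$\phi_t=a_t\exp\Big(-\frac12\int_0^ta_s^2ds\Big),\qquad Y=\int_0^T\phi_t\,dB_t^1.$$

Then $\gamma_t=\exp(-\int_0^ta_s^2ds)$. Given $\mathcal F_t$, the variable $Y$ is Gaussian with variance $\gamma_t$, so both bounds hold.

On $[0,T)$, Jacod's formula gives $B^1$ the $\mathcal F^Y$-drift $a_t\xi_t$, where $\xi_t=\gamma_t^{-1/2}\int_t^T\phi\,dB^1$ is standard normal. We now argue as in [4] and [13]. If $B^1$ were a semimartingale on $[0,T]$, then for some $c$ the event $\Gamma=\{\int_0^Ta_t|\xi_t|dt\le c\}$ would have probability at least $1/2$. Then $\mathbb E(1_\Gamma|\xi_t|)\ge c'>0$ for all $t$, so that $c\ge c'\int_0^Ta_t\,dt=\infty$. Lemma 1 concludes the proof.

2. Divide $[0,T)$ into consecutive intervals $I_n$ of lengths $h_n=6T/(\pi n)^2$, $n\ge1$. Let $\Delta_n=\sqrt{h_n}\,\xi_n$ be the increment of $B^1$ over $I_n$. Put $b_n=16^{-n}\sqrt T$ and $c(x)=\max(-1,\min(x,1))$.

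The function $x\mapsto b_nc(x/\sqrt{h_n})$ is $1$-Lipschitz. It is therefore within $b_n/8$, uniformly, of a continuous piecewise linear function $f_n$ with slopes $\pm1$. Let $Y=\sum_nf_n(\Delta_n)$. The series converges uniformly and in $\mathbb D^{1,2}$, and $|D_tY|=1$ almost everywhere on $[0,T]$. The summands are independent and have densities, so the conditional laws are absolutely continuous for $t<T$.

The variable $R_n=Y-\sum_{j<n}f_j(\Delta_j)$ is known in $\mathcal F^Y$ at the left endpoint of $I_n$, and

$$|R_n-b_nc(\xi_n)|\le\frac{b_n}8+\frac98\sum_{j>n}b_j\le\frac{b_n}4.$$

Thus $R_n$ has the sign of $\xi_n$ whenever $|\xi_n|>1/4$, and

$$\sum_{n\le N}\operatorname{sgn}(R_n)\Delta_n\ge\sum_{n\le N}\sqrt{h_n}\Big(|\xi_n|-\frac12\Big).$$

The right side tends to $+\infty$ almost surely, because $\mathbb E|\xi_n|>1/2$, $\sum\sqrt{h_n}=\infty$ and $\sum h_n<\infty$. The left side is the integral of an elementary $\mathcal F^Y$-predictable process bounded by $1$. Hence $B^1$ is not a semimartingale on $[0,T]$, and neither is $X$. $\square$

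**5. Examples.**

5.1. *Bridges.* Let $V_0,\dots,V_d$ be smooth vector fields on a manifold $\mathcal N$ of any dimension, equipped with a smooth positive measure. Let $Z$ be the maximal solution of

$$dZ_t=V_0(Z_t)\,dt+\sum_{i=1}^dV_i(Z_t)\circ dB_t^i.$$

We write $\zeta$ for its lifetime, $P_t$ for its sub-Markov semigroup and $\mathcal L=\frac12\sum_{i\ge1}V_i^2+V_0$ for its generator. Our only assumption concerns one point $y\in\mathcal N$:

$(\mathrm H_y)$ *The fields $V_1,\dots,V_d$ and the Lie brackets of length at least two of $V_0,\dots,V_d$ span $T_y\mathcal N$.*

We use Hörmander's theorem ([9], Section 3) in the following form. Consider an operator $\mathcal K=\sum_{i\ge1}E_i^2+E_0+c$ with smooth real coefficients. Suppose that the fields $E_i$, $i\ge0$, and their brackets span at each point of the closure of a bounded open set $O$. Then there is $\varepsilon>0$ such that, for every real $s$ and every distribution $u$,

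$$\mathcal Ku\in H^s_{\rm loc}(O)\ \Longrightarrow\ u\in H^{s+\varepsilon}_{\rm loc}(O).$$

By the closed graph theorem, if $u$ and $\mathcal Ku$ stay bounded in $H^s_{\rm loc}(O)$, then $u$ stays bounded in $H^{s+\varepsilon}_{\rm loc}(O)$.

Polynomial kernel bounds are classical under global assumptions. We need a version which is uniform over all starting points.

LEMMA 10. *Assume $(\mathrm H_y)$ and let $T>0$. There is a neighborhood $U$ of $y$ on which $P_t(z,\cdot)$ has a continuous density $p_t(z,\cdot)$ for all $z\in\mathcal N$ and $0<t\le T$. Moreover, there is $\kappa$ such that, for $0<t\le T$:*

1. *$\sup_{z\in\mathcal N}p_t(z,y')\le Ct^{-\kappa}$, locally uniformly in $y'\in U$;*
2. *$\sup_{z\notin U'}p_t(z,y)\le C_{U'}\,t$ for each open neighborhood $U'\subset U$ of $y$.*

PROOF. Let $U$ be a small coordinate ball about $y$, and put $O=(-1,T+1)\times U$. The formal adjoint of $\mathcal L$ has the form $\mathcal L^*=\frac12\sum V_i^2-V_0+\sum c_iV_i+c$, with sums over $i\ge1$. By $(\mathrm H_y)$, Hörmander's theorem applies to $\mathcal K=\mathcal L^*-\partial_t$ on $O$.

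Consider on $O$ the measures

$$u_j^z=t^j1_{\{t>0\}}\,dt\,P_t(z,\cdot),\qquad j\ge0.$$

Itô's formula gives $\mathcal Ku_0^z=-\delta_{(0,z)}$. Consequently,

$$u_j^z=t\,u_{j-1}^z,\qquad\mathcal Ku_j^z=-j\,u_{j-1}^z\qquad(j\ge1).$$

The masses of the $u_0^z$ are at most $T+1$, so these measures are bounded in some $H^{s_0}_{\rm loc}(O)$, uniformly in $z$. By induction, $u_j^z$ is bounded in $H^{s_0+j\varepsilon}_{\rm loc}(O)$, uniformly in $z$. For a large integer $\kappa$, Sobolev's embedding shows that the $u_\kappa^z$ are continuous and locally bounded, uniformly in $z$.

Put $p_t(z,\cdot)=t^{-\kappa}u_\kappa^z(t,\cdot)$. This is the density of $P_t(z,\cdot)$ on $U$ for every $t\in(0,T]$, because $P_tf(z)$ is continuous in $t$ for $f\in C_c(U)$. The first bound follows.

If $z\notin U'$, then $\mathcal Ku_0^z=0$ on $(-1,T+1)\times U'$. There the $u_0^z$ are bounded in every $H^s_{\rm loc}$, hence in $C^1_{\rm loc}$. They vanish for $t<0$, which gives the second bound. $\square$

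Let $Z_0=z_0$, and suppose that $p_T(z_0,y)>0$. The process

$$M_t=1_{\{t<\zeta\}}\frac{p_{T-t}(Z_t,y)}{p_T(z_0,y)},\qquad t<T,$$

is a martingale. Indeed, if $f_j$ is an approximate identity at $y$, the martingales $1_{\{t<\zeta\}}P_{T-t}f_j(Z_t)$ converge boundedly at each $t<T$, by Lemma 10. The bridge from $z_0$ to $y$ is the probability $\mathbb P^y$ on $C([0,T);\mathbb R^d)$ which equals $M_t\mathbb P$ on each $\mathcal F_t$. Under it, $\zeta\ge T$.

THEOREM 11. *Assume $(\mathrm H_y)$ and $p_T(z_0,y)>0$. Under $\mathbb P^y$, the processes $B$ and $Z$ extend to continuous semimartingales on $[0,T]$, with $Z_T=y$. We have $B=W+\int_0^\cdot\alpha_sds$, where $W$ is a Brownian motion, and there is a constant $C$ such that*

$$\mathbb P^y\Big(\int_0^T|\alpha_s|\,ds>C+x\Big)\le2e^{-x^2/(32T)},\qquad x>0. \tag{5.1}$$

PROOF. Apply Proposition 3 with $T_0=T$, $\mathbb P_0=\mathbb P$ and $\mathbb Q=\mathbb P^y$. Here $r_t=1/M_t$, so Lemma 10 gives $\ell_t\le C-\kappa\ln(T-t)$. Hence $J$ is bounded by a constant. This proves the assertions on $B$, including (5.1).

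For $f\in C_c^\infty(\mathcal N)$ and $t<T$ we have

$$f(Z_t)=f(z_0)+\sum_{i=1}^d\int_0^tV_if(Z_s)\,dB_s^i+\int_0^t\mathcal Lf(Z_s)\,ds. \tag{5.2}$$

The integrands are bounded, so $f(Z_t)$ converges almost surely as $t\uparrow T$. By the second bound of Lemma 10,

$$\mathbb P^y(Z_t\notin U')=\mathbb E\big(M_t1_{\{Z_t\notin U'\}}\big)\le\frac{C_{U'}(T-t)}{p_T(z_0,y)},$$

so the limit is $f(y)$. Taking a sequence of functions with $f(y)=1$ and supports shrinking to $y$, we get $Z_t\to y$ almost surely. The paths of $Z$ are thus relatively compact, and (5.2) holds on $[0,T]$ for every smooth $f$. $\square$

COROLLARY 12. *Let $\mathbb M$ be any connected Riemannian manifold, $V$ any smooth vector field, and $q_t$ the minimal heat kernel of $\frac12\Delta+V$. For all $m,y\in\mathbb M$ and $T>0$, the bridge from $m$ to $y$ is a semimartingale on $[0,T]$, and for $c<1/(32T)$,*

$$\mathbb E^y\exp\Big[c\Big(\int_0^T\|\nabla\ln q_{T-t}(X_t,y)\|\,dt\Big)^2\Big]<\infty.$$

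PROOF. The gradients $V_i$ of the coordinates of an isometric embedding satisfy $\sum V_i^2=\Delta$ and $\sum(V_if)^2=\|\nabla f\|^2$. Apply Theorem 11 to these fields, with $V_0=V$ and a driving Brownian motion of the corresponding dimension. The kernel $q$ is smooth and positive, and Girsanov's theorem gives $\alpha_t^i=V_i\ln q_{T-t}(\cdot,y)(X_t)$. $\square$

For comparison, [8] bounds the first moment of this integral with a compactly supported weight, for $\mathbb M$ complete and $V=0$.

REMARK 13. Take $\mathcal N=\mathcal O(\mathbb M)$ and $Z=X^*$. The brackets $[H_i,H_j]$ are the vertical fields given by the curvature, so $(\mathrm H_y)$ holds if the curvature operator is invertible at the single point $\pi y$. Theorem 11 then applies to Brownian motion conditioned on both its endpoint and its parallel transport, provided the density at $y$ is positive.

5.2. *Exit times.* Section 5.2 of [2] considers the hitting time of a small geodesic sphere, for $V=0$, and gives the decomposition strictly before that time. We obtain the semimartingale property at all times, with no regularity of the boundary.

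PROPOSITION 14. *Let $\mathcal D\ni m$ be a relatively compact open set whose closure is not $\mathbb M$, and let $\tau$ be the exit time of $X$ from $\mathcal D$. Then $X$ is a semimartingale on $\mathbb R_+$ in $\mathcal F^\tau$.*

PROOF. By ellipticity, $0<\tau<\infty$ almost surely. We first bound the density of $\tau$. By Lemma 10 and compactness, $q_s(x,y)\le Cs^{-\kappa}$ for $x,y\in\mathcal D$ and $s\le1$. Put $b=\sup_{\mathcal D}\|V\|$.

Let $\mathcal D'\subset\mathcal D$ be open with smooth boundary and exit time $\tau'$. Its killed semigroup $S_t$ on $L^2(\mathcal D')$ is associated with the form

$$a(u)=\frac12\|\nabla u\|_2^2-\int(Vu)\bar u,\qquad u\in H_0^1(\mathcal D').$$

This form satisfies

$$\operatorname{Re}a(u)+2b^2\|u\|_2^2\ge\frac14\|\nabla u\|_2^2+b^2\|u\|_2^2\ge|\operatorname{Im}a(u)|.$$

After a shift by $2b^2$ it is thus sectorial with half-angle $\pi/4$. The semigroup is therefore analytic, and $\|\partial_tS_t\|\le C(1+t^{-1})e^{2b^2t}$ with $C$ depending only on $b$ ([15], Chapter IX).

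The killed kernel $q'$ satisfies $\|q_s'(x,\cdot)\|_2^2\le Cs^{-\kappa}$ for $s\le1$, and

$$\mathbb P_x(\tau'>t)=\langle q_s'(x,\cdot),S_{t-s}1\rangle,\qquad t>s.$$

Differentiate in $t$ and then choose $s=(t\wedge1)/2$. The density of $\tau'$ is at most

$$h(t)=Ce^{2b^2t}(t\wedge1)^{-1-\kappa/2},$$

uniformly in $\mathcal D'$ and in $x\in\mathcal D'$. Letting $\mathcal D'$ increase to $\mathcal D$, we get $\mathbb P_x(\tau\in dt)\le h(t)\,dt$ for all $x\in\mathcal D$.

Take $Y=T=\tau$, with $\lambda$ Lebesgue measure. By the Markov property, $\eta_t^Y\le h(\tau-t)$ almost surely on $\{t<\tau\}$. Hence (1.1) holds, and $B_{\cdot\wedge\tau}$ is an $\mathcal F^\tau$-semimartingale.

Finally, $B-B_{\cdot\wedge\tau}$ is an $\mathcal F^\tau$-martingale. Indeed, its increment over $[s,t]$ is $B_{t\vee\tau}-B_{s\vee\tau}$, which has mean zero given $\mathcal F_{s\vee\tau}\supset\mathcal F_s\vee\sigma(\tau)$. We conclude by Lemma 1. $\square$

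5.3. *Weighted averages.* In this example the Malliavin matrix may vanish to infinite order at $T$.

PROPOSITION 15. *Let $f$ be a smooth function on $\mathbb M$ whose critical set has volume zero. Let $\nu$ be a finite positive measure on $[0,T]$ such that*

$$\int_0^T\Big(\frac{\ln^+(1/\nu([t,T]))}{T-t}\Big)^{1/2}dt<\infty.$$

*If $Y=\int f(X_u)\,\nu(du)$, then $X$ is an $\mathcal F^Y$-semimartingale on $[0,T]$.*

PROOF. Cutting off $V^*$ and the $H_i$ outside compact sets shows that $Y\in\mathbb D^{2,2}_{\rm loc}$ ([18], Section 2.2). The derivative $D_sX_u$ has a version which is continuous on $\{s\le u\}$ and equals $X_u^*$ when $s=u$. Hence, as $s\uparrow T$,

$$D_sY=\nu([s,T])\big(df(X_T)\circ X_T^*+o(1)\big).$$

Since $df(X_T)\ne0$ almost surely, there is a random $c>0$ such that

$$\gamma_t\ge c\,(T-t)\,\nu\big([(T+t)/2,T]\big)^2$$

for $t$ near $T$. As $\gamma$ is nonincreasing, (1.2) follows, and Theorem 7 applies. $\square$

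**6. Opening.** Conditions (1.1) and (1.2) are optimal in the sense of Proposition 9, but we do not claim that they are necessary for a given $Y$. We do not know an exact criterion in terms of Malliavin derivatives which extends that of [4] to nonlinear functionals. It also remains to decide which fractional order of differentiability, between one and two, is needed in Theorem 7.
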